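# The optimal rate in the limit theorem for s-graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunszenti-Kovács, Lovász and Szegedy proved that every s-convergent graph sequence has a symmetric probability measure on $[0,1]^2$ as its limit, and that every such measure is a limit of graphs. We strengthen both statements to a quantitative form with an asymptotically optimal exponent. The limit can be chosen so that, for all $n$ and $k$, its $n\times n$ grid determines its $k$-shape up to $O((\log n)^{-2/(k^2+k)})$. Simple graphs on $n$ vertices achieve the same rate. Conversely, for large $k$ there is a limit from which every weighted graph on $n$ vertices has distance at least $c(\log n)^{-(2+\delta)/k^2}$. Hence approximating $k$-shapes within $\varepsilon$ takes $\exp(\varepsilon^{-(1/2+o(1))k^2})$ vertices in the worst case.

## 1. Introduction

Logarithms are to base 2. For matrices and distributions, $\|\cdot\|$ is the $\ell^1$ norm.

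An *s-graphon* is a symmetric Borel probability measure $\mu$ on $[0,1]^2$. A *$k$-colouring* is a tuple $f=(f_1,\dots,f_k)$ of nonnegative Borel functions with sum 1. It is *balanced* if each $f_a$ has Lebesgue integral $1/k$. Its *quotient* is the matrix
$$(\mu/f)(a,b)=\int f_a(x)f_b(y)\,d\mu(x,y).$$
The *$k$-shape* $C(\mu,k)$ is the closure of the set of quotients by balanced $k$-colourings. Let $d_k(\mu,\nu)$ be the Hausdorff distance between $C(\mu,k)$ and $C(\nu,k)$. A sequence is *s-convergent* if its $k$-shapes converge for every $k$.

A *table of order $n$* is a symmetric nonnegative $n\times n$ matrix with entry sum 1. We identify it with the corresponding step measure. Its shapes come from colourings of $[n]$ that are balanced for the uniform measure. A graph with at least one edge is identified with its normalized adjacency matrix. The *grid table* $\mu^{[n]}$ records the $\mu$-measures of the cells of the uniform $n\times n$ grid.

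### Previous results

The main theorem of Kunszenti-Kovács, Lovász and Szegedy [KLS, Theorems 4.2, 4.5, 4.7] has two parts. Every s-convergent sequence of tables converges to an s-graphon, and every s-graphon is a limit of graphs. (They allow any bounded entry sum, which reduces to sum 1 by scaling.)

Doležal [Do] reformulated s-convergence in terms of a single compact set of measures. Doležal and Kubiś [DK] extended the existence of limits to pairs consisting of a vertex measure and an edge measure on an arbitrary measurable space. These theorems give no rate.

The best quantitative result I know is the regularity lemma [KLS, Proposition 6.5]. Given $k$ and $\varepsilon$, every table is within $\varepsilon$ in $d_k$ of a quotient of order less than
$$(4/\varepsilon)\,k^{(2k^2/\varepsilon)^{k^2}}.$$
For fixed $k$, this is an error of $O_k((\log n)^{-1/k^2})$ at order $n$. I know of no earlier lower bound.

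### New results

**Theorem 1 (limit theorem with a rate).** There is an absolute constant $C$ with the following properties.

(a) Every s-convergent sequence of graphs, tables or s-graphons has a limit s-graphon $\mu$ such that
$$d_k(\mu^{[n]},\mu)\le C(\log n)^{-2/(k^2+k)}\qquad\text{for all }n,k\ge2.$$
Moreover, the quotients of $\mu$ by genuine equipartitions of $[0,1]$ into $k$ finite unions of intervals are dense in $C(\mu,k)$.

(b) For every s-graphon $\mu$ and every $n\ge2$, there is a simple graph $G_n$ on $n$ vertices such that
$$d_k(G_n,\mu)\le C(\log n)^{-2/(k^2+k)}\qquad\text{for all }k\ge2.$$

Theorem 1 contains the main theorem of [KLS] and asymptotically doubles the exponent in its regularity lemma. The gain in the exponent is elementary. Our principal result is that the new exponent is asymptotically optimal, even if the approximating table need not be a quotient.

**Theorem 2 (optimality).** For every $\delta>0$ there are $k_0$ and $c>0$ such that, for every $k\ge k_0$, some s-graphon $\mu$ satisfies
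$$d_k(S,\mu)\ge c\,(\log n)^{-(2+\delta)/k^2}$$
for every $n\ge2$ and every table $S$ of order $n$.

Let $N(k,\varepsilon)$ be the least $N$ such that every graph is within $\varepsilon$ in $d_k$ of a graph on at most $N$ vertices. Let $d_{\rm sh}=\sum_k2^{-k}d_k$ be the shape metric of [KLS], which metrizes s-convergence.

**Corollary 3.** As $\min(k,1/\varepsilon)\to\infty$,
$$\log\log N(k,\varepsilon)=\left(\tfrac12+o(1)\right)k^2\log(1/\varepsilon).$$
As $n\to\infty$,
$$\sup_\mu\ \min_{|V(G)|=n}d_{\rm sh}(G,\mu)=2^{-(3+o(1))\left(\frac12\log\log n\right)^{1/3}}.$$

The exact exponent for an individual $k$ is not determined here.

### Idea of the lower bound

There are about $\varepsilon^{-k^2/2}$ well separated tables of order $k$. We use nearly that many as *names* for the positions of a long word. Some vertices of our s-graphon carry words. Each word encodes a vertex of an exponentially large expander, together with a probabilistically checkable proof that the encoding is correct.

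A table with nearly the same shape has a colouring for every name, so its vertices also carry words. Each of its colourings is in turn imitated by the s-graphon, and this forces the words to pass local tests. The words therefore decode to an almost invariant distribution on the expander, which must have large support.

The obstacle to the sharp exponent is that one name uses almost all $k$ colours, so two names cannot be displayed at once. We compare names piece by piece, and arrange that every test involves only names differing in at most one piece.

## 2. Conventions

We also colour other standard Borel spaces, using arbitrary finite palettes. A colouring assigns a probability vector to each vertex. It is *pure* if all these vectors are point masses.

For a random vertex $X$, the symbol $f(X)$ denotes a random colour drawn from the vector at $X$. Separate draws are conditionally independent given the vertices. Thus $\mu/f$ is the law of $(f(X),f(Y))$ for $(X,Y)\sim\mu$. The *product* of colourings $f$ and $g$ gives $x$ the colour $(f(x),g(x))$.

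Write $\mu^1$ for the marginal of $\mu$. We use two facts freely:

* Merging colours does not increase the distance between quotients.
* If two colourings can be coupled to disagree with probability at most $\eta$ at a $\mu^1$-random vertex, then their quotients differ by at most $4\eta$.

**Lemma 4 (rebalancing).** Suppose that each mass $m_a=\int f_a$ of a $k$-colouring $f$ is within $\eta$ of $1/k$. Then some convex combination of $f$ and a constant colouring is balanced and has quotient within $4k\eta$ of that of $f$.

*Proof.* Take $f'_a=(f_a+1/k+\eta-m_a)/(1+k\eta)$. ∎

## 3. Proof of Theorem 1

As in [DK], we build the limit on a product of finite sets. The rate comes from the choice and order of the factors, and from the way the product is mapped to $[0,1]$.

### Part (a)

Suppose that $C(\nu_i,k)\to K_k$ for every $k$. For $k\ge2$, the set $K_k$ has diameter at most 2 and lies in an affine space of dimension $D_k=(k^2+k)/2-1$. By comparing volumes, for each integer $h\ge0$ it has a $2^{-h}$-net $\mathcal M_{k,h}\subseteq K_k$ with
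$$|\mathcal M_{k,h}|\le(1+4\cdot2^h)^{D_k}\le2^{w(k,h)},\qquad w(k,h):=(h+3)D_k\ge h+k.$$

We list *digits* in stages $w=1,2,\dots$. Stage $w$ begins with one $[k]$-valued digit for each triple $(k,h,M)$ with $w(k,h)=w$ and $M\in\mathcal M_{k,h}$. It ends with $w$ binary digits, called *coins*. The first $w$ stages contain at most $\sum_{v\le w}(v2^v+v)\le3w2^w$ digits. Let $Z$ be the compact space of digit sequences.

For each triple $(k,h,M)$, choose balanced colourings $f^i$ with $\nu_i/f^i\to M$. Define a random map $\kappa_i:[0,1]\to Z$ by drawing all digits independently given $x$. The coins are fair, and the digit $(k,h,M)$ has distribution
$$(1-2^{-h})f^i(x)+2^{-h}(1/k,\dots,1/k).$$

Let $\pi_i$ be the image of Lebesgue measure under $\kappa_i$. Let $\mu_i$ be the image of $\nu_i$ when $\kappa_i$ is applied independently to both endpoints. Pass to a subsequence along which $\pi_i\to\pi$ and $\mu_i\to\mu$ weakly. Cylinders are clopen, so the limits have the following properties.

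1. The digit $(k,h,M)$ is a pure $\pi$-balanced colouring whose $\mu$-quotient is within $4\cdot2^{-h}$ of $M$.
2. Under both $\pi$ and $\mu^1$, each coin is fair and independent of the earlier digits.
3. Every cylinder specified by the first $w$ stages has $\pi$-measure at least $2^{-3w^22^w}$. Indeed, given $x$, each of these digits takes each of its values with probability at least $2^{-w}$.

**The shapes are correct.** Define the shapes of $\mu$ using the vertex measure $\pi$. By property 1, every point of $K_k$ is a limit of quotients by digits.

Conversely, let $g$ be a $\pi$-balanced $k$-colouring. Approximate it in $L^1(\pi+\mu^1)$ by a colouring $g'$ that depends on finitely many digits. Then $g'\circ\kappa_i$ is a colouring of $[0,1]$, and its masses and $\nu_i$-quotient converge to the masses and $\mu$-quotient of $g'$. Applying Lemma 4 and letting $g'\to g$ gives $\mu/g\in K_k$. Hence the $k$-shape of $\mu$ is $K_k$.

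**Transfer to the interval.** Order $Z$ lexicographically and map $z$ to $\pi\{z':z'<z\}$. By properties 2 and 3, the measures $\pi$ and $\mu^1$ have no atoms and $\pi$ has full support. So this map sends $\pi$ to Lebesgue measure, is injective outside a countable set, and sends initial cylinders to intervals.

We may therefore regard $\mu$ as an s-graphon with shapes $K_k$. The digits become equipartitions into finite unions of intervals, which proves the density assertion.

**The rate.** Clearly $C(\mu^{[n]},k)\subseteq K_k$. Put $D=D_k$ and $w=w(k,h)$, and suppose that
$$\log n\ge2^{(h+5)(D+1)}.\tag{1}$$
Since $3w^2\le2^{5+h+2D}$, this implies $\log n\ge3w^22^w$.

Call the intervals specified by all digits preceding the coins of stage $w$ *blocks*. These coins divide each block into $2^w$ subintervals of equal length and equal $\mu^1$-measure. By property 3, their length is at least $1/n$.

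A grid interval whose interior contains a block endpoint is covered by the two subintervals adjacent to that endpoint. Thus the union of all such grid intervals has Lebesgue measure and $\mu^1$-measure at most $2^{1-w}$.

Take a digit $(k,h,M)$, change it to a constant on this union, and apply Lemma 4. The result is balanced and constant on grid intervals. The quotient has changed by at most $(4+4k)2^{1-w}\le16\cdot2^{-h}$. With property 1 and the net property, this gives
$$d_k(\mu^{[n]},\mu)\le21\cdot2^{-h}.$$

The largest $h$ satisfying (1) has $2^{-h}\le64(\log n)^{-1/(D+1)}$, as required. If no $h\ge0$ satisfies (1), the claim follows from $d_k\le2$.

### Part (b)

Apply (a) to the constant sequence. We may then assume that $\mu$ itself satisfies the bound in (a). We may also assume that $n$ is large. The claim is trivial for $k>\log n$, so we only consider $k\le\log n$.

Put $m=\lfloor n^{1/8}\rfloor$ and $q=\lfloor n/m\rfloor$. Split $[n]$ into $m$ classes of sizes $n_i\in\{q,q+1\}$. For $x$ in class $i$ and $y$ in class $j$, set
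$$B(x,y)=\mu^{[m]}(i,j)/(n_in_j).$$
Averaging a colouring over the classes does not change its $B$-quotient. Also $\sum_i|n_i/n-1/m|\le m/n$. Lemma 4 therefore gives $d_k(B,\mu^{[m]})\le4km/n$.

Join distinct vertices $x,y$ independently with probability $q^2B(x,y)\le1$. By Hoeffding's inequality and a union bound over $4^n$ pairs of sets, some outcome $G_n$ has an adjacency matrix $A$ with
$$\Big|\sum_{x\in X,\,y\in Y}\big(A(x,y)-q^2B(x,y)\big)\Big|\le3n^{3/2}\qquad\text{for all }X,Y\subseteq[n].$$
By bilinearity, the same bound holds with $[0,1]$-valued weights in place of $X$ and $Y$. Since $q^2\ge n^{7/4}/4$, normalizing $A$ gives $d_k(G_n,B)=O(k^2n^{-1/4})$.

Both errors are $O(1/\log n)$, and $\log m\ge\frac19\log n$. The bound in (a) for $\mu^{[m]}$ completes the proof. ∎

## 4. Local statistics that force many words

We quote four results. Call permutations $g_1,\dots,g_r$ of a finite set $\Omega$ *$\kappa$-expanding* if $\sum_a|g_aB\mathbin\triangle B|\ge\kappa|B|$ whenever $|B|\le|\Omega|/2$. Applying this to the level sets above and below a median shows that every $\phi:\Omega\to\mathbb R$, with mean $\bar\phi$, satisfies
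$$\|\phi-\bar\phi\|\le\frac2\kappa\sum_a\|\phi\circ g_a-\phi\|.\tag{2}$$

**(E1) Margulis–Gabber–Galil expanders** ([GG]; see [HLW, Theorem 8.2]). The four maps sending $(x,y)$ to
$$(x+2y,y),\quad(x+2y+1,y),\quad(x,y+2x),\quad(x,y+2x+1)$$
are $\kappa$-expanding on $(\mathbb Z/M)^2$ for every $M$, with an absolute $\kappa>0$.

**(E2) Kassabov's theorem** [Ka]. There are absolute constants $r$ and $\kappa>0$ such that every symmetric group $\mathrm{Sym}(b)$ has elements $\sigma_1,\dots,\sigma_r$ whose left multiplications are $\kappa$-expanding.

By lifting functions to the group, (2) also holds for the action of these elements on ordered pairs of distinct points of $[b]$.

**(C) Spielman's codes** [Sp]. There is an absolute $\beta>0$ such that binary messages of length $m$ have an encoding of length $O(m)$ and relative Hamming distance at least $\beta$. The encoding contains the message and is computed by a Boolean circuit of size $O(m)$.

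**(P) Short PCPs of proximity** ([BGHSV]; see also [Di, Section 9]). For every $\alpha>0$ there are $q$ and $\rho>0$ with the following property. Every Boolean circuit of size $m$ has an associated list of at most $m^{1+o(1)}$ constraints. Each constraint reads $q$ bits, chosen among the input bits and some auxiliary bits, and:

* every accepted input extends to an assignment satisfying all constraints;
* if an input has relative distance more than $\alpha$ from every accepted input, then every extension violates at least a $\rho$ fraction of the constraints.

Now let $J=P^s$, where $|P|$ is a power of two. Two elements of $J$ are *neighbours* if they differ in at most one coordinate. In particular, each element is its own neighbour. A *step* is a map $J\to J$ that sends every element to a neighbour.

The next lemma is a form of Beneš routing; compare [BGT].

**Lemma 5.** If $I\subseteq J$ and $|I|\le|J|/2$, then every map $\psi:I\to J$ is the restriction of a composition of $5s$ steps.

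*Proof.* We first show by induction that a permutation $\varphi$ of $J$ is a composition of $2s-1$ steps. This is trivial for $s=1$.

For $s>1$, write $x'$ for $x$ without its first coordinate. Form a bipartite multigraph on two copies of $P^{s-1}$, with an edge from $x'$ to $\varphi(x)'$ for each $x\in J$. It is $|P|$-regular, so by König's theorem it has a proper edge colouring $\chi:J\to P$. Each arrow in
$$x\mapsto(\chi(x),x')\mapsto(\chi(x),\varphi(x)')\mapsto\varphi(x)$$
defines a permutation. The first and last are steps. The middle one preserves the first coordinate, so induction applies in all slices simultaneously.

Now round the sizes of the nonempty fibres of $\psi$ up to powers of two. The rounded sizes sum to at most $|J|$. View elements of $J$ as binary strings. By Kraft's inequality, there are disjoint prefix cylinders with these sizes, and each is a product of $s$ subsets of $P$.

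One permutation moves each fibre into its cylinder. Then $s$ steps contract every cylinder to one of its points, one coordinate at a time. A second permutation sends these points to the required values. This uses $5s-2$ steps, and we pad with identities. ∎

**Proposition 6.** For every $s$ there are an integer $\Lambda$ and a number $\gamma>0$ with the following property. Let $0<\zeta<1$, and let $J=P^s$ be as above, with $|J|$ sufficiently large in terms of $\zeta$. Then there are a finite set $\Omega$, permutations $g_1,\dots,g_4$ of $\Omega$, and maps $w_j:\Omega\to\{0,1\}^\Lambda$ for $j\in J$, for which the following holds.

Let $\omega$ be uniform in $\Omega$. Let $V$ be a finite set with a probability measure, and let $(v,v_a)$, for $a=1,\dots,4$, be couplings of this measure with itself. Suppose that maps $y_j:V\to\{0,1\}^\Lambda$ satisfy:

(i) for all neighbours $j,j'$, the laws of $(y_j(v),y_{j'}(v))$ and $(w_j(\omega),w_{j'}(\omega))$ are within $\gamma$;

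(ii) for all $j$ and $a$, the laws of $(y_j(v),y_j(v_a))$ and $(w_j(\omega),w_j(g_a\omega))$ are within $\gamma$.

Then $\log|V|\ge|J|^{1-\zeta}$.

*Proof.* **Construction.** Put $m=\lceil|J|^{1-\zeta}\rceil$ and $\Omega=(\mathbb Z/2^m)^2$. Take $g_1,\dots,g_4$ from (E1), and let $g_0$ be the identity. Let $\mathrm{Enc}:\Omega\to\{0,1\}^L$ be the code from (C), so $L=O(m)$.

There is a circuit of size $O(m)$ whose accepted inputs are exactly the strings
$$(x^0,\dots,x^4)=(\mathrm{Enc}(g_0\omega),\dots,\mathrm{Enc}(g_4\omega)),\qquad\omega\in\Omega.\tag{3}$$
It reads $\omega$ from $x^0$ and recomputes all five blocks. Apply (P) to this circuit with $\alpha=\beta/20$.

The set of variables, the list of constraints and the set $[L]$ each have size at most $m^{1+o(1)}\le|J|/2$. Identify each of them with a subset of $J$. For each $\omega$, fix a satisfying assignment $z^\omega:J\to\{0,1\}$ extending (3), with zeros in unused places.

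Consider the following $q+5$ partial maps $\psi$ on $J$:

* for $i=1,\dots,q$, the map sending a constraint to its $i$-th variable;
* for $a=0,\dots,4$, the map sending $e\in[L]$ to the variable $x^a_e$.

By Lemma 5, each $\psi$ is the restriction of a composition of steps $\theta_1\circ\dots\circ\theta_{5s}$. Let $w_j(\omega)$ consist of the *base bit* $z^\omega(j)$ and, for each $\psi$ and $1\le\lambda\le5s$, the *$(\psi,\lambda)$-bit*
$$z^\omega\big(\theta_1\circ\dots\circ\theta_\lambda(j)\big).$$
The base bit also serves as the $(\psi,0)$-bit. Thus $\Lambda=1+5s(q+5)$.

**Decoding.** Implied constants below depend only on $s$. Let $z^v(j)$ be the base bit of $y_j(v)$, and let $x^0(v),\dots,x^4(v)$ be the input blocks of the assignment $z^v$.

In the words $w$, the $(\psi,\lambda)$-bit at $j$ always equals the $(\psi,\lambda-1)$-bit at the neighbour $\theta_\lambda(j)$. Fix $j$ in the domain of $\psi$ and apply (i) $5s$ times. With probability $1-O(\gamma)$, the $(\psi,5s)$-bit of $y_j(v)$ equals $z^v(\psi(j))$.

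If $j$ is a constraint, the $q$ corresponding final bits of $w_j(\omega)$ always satisfy it. By (i) with $j'=j$, it follows that $z^v$ violates any given constraint with probability $O(\gamma)$. Choose $\hat\omega(v)\in\Omega$ to index an accepted input nearest to $(x^0(v),\dots,x^4(v))$. By Markov's inequality and (P), with probability $1-O(\gamma)$ every $x^a(v)$ is within relative distance $5\alpha=\beta/4$ of $\mathrm{Enc}(g_a\hat\omega(v))$.

For $e\in[L]$, the bit of $w_e(\omega)$ recording $x^a_e$ always equals the bit of $w_e(g_a\omega)$ recording $x^0_e$. By (ii), we get $x^a_e(v)=x^0_e(v_a)$ with probability $1-O(\gamma)$. By Markov's inequality, $x^a(v)$ and $x^0(v_a)$ have relative distance less than $\beta/2$ with probability $1-O(\gamma)$.

Distinct codewords have relative distance at least $\beta$. Hence
$$\Pr[\hat\omega(v_a)=g_a\hat\omega(v)]=1-O(\gamma).$$
By (2), the law of $\hat\omega(v)$ is within $O(\gamma)$ of uniform. For small $\gamma$, its support has at least $|\Omega|/2\ge2^m$ elements. So $|V|\ge2^m$. ∎

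## 5. Typed networks

It is convenient to work with vertices of several distinguishable types. This section shows that shapes can enforce such a distinction.

Let $\Gamma$ be a finite simple graph without isolated vertices. Its vertices are called *types*. A *$\Gamma$-network* consists of a standard probability space $(V_\tau,\pi_\tau)$ for each type $\tau$, and a coupling of $\pi_\tau$ and $\pi_{\tau'}$ for each edge $\tau\tau'$. These couplings are called *links*.

A colouring of a network colours each $V_\tau$ from its own palette. Its *cost* is the sum of the palette sizes. Two colourings of $\Gamma$-networks are *$\varepsilon$-alike* if they have the same palettes and, on every link, the laws of their colour pairs are within $\varepsilon$. Two networks are *$(k,\varepsilon)$-close* if every colouring of either one, of cost at most $k$, is $\varepsilon$-alike to some colouring of the other.

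**Lemma 7.** For every $\Gamma$ there is an integer $C$ such that every $\Gamma$-network $\mathbf N$ has an associated s-graphon $\mu$ with the following property. Suppose that $k\ge C$, $\varepsilon\le1/C$, and $S$ is a table of order $n$ with $d_k(S,\mu)<\varepsilon$. Then some $\Gamma$-network with at most $n$ vertices in total is $(k-C,C\varepsilon)$-close to $\mathbf N$.

*Proof.* Implied constants depend only on $\Gamma$. Let $T$ be the set of types and let $V=\bigsqcup_\tau V_\tau$. Add two new vertices, called *hubs*, for each type, and let $\mathcal H$ be the set of hubs. Give the hubs weights that are proportional to distinct powers of two and sum to 1.

Define three symmetric probability measures on $(V\sqcup\mathcal H)^2$:

* $\mu_{\rm link}$ chooses an oriented edge of $\Gamma$ uniformly and samples its link;
* $\mu_{\rm spoke}$ samples a vertex from the marginal of $\mu_{\rm link}$, chooses one of the two hubs of its type uniformly, and orders the pair randomly;
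* $\mu_{\rm loop}$ chooses a hub $h$ according to the weights and returns $(h,h)$.

For a small $\eta=\eta(\Gamma)>0$, put
$$\mu=\eta\mu_{\rm link}+\eta\mu_{\rm spoke}+(1-2\eta)\mu_{\rm loop}.$$
Embed $V\sqcup\mathcal H$ as a Lebesgue-null Borel subset of $[0,1]$. This makes $\mu$ an s-graphon. Put $\hat T=T\sqcup\mathcal H$. Let $\theta$ be the pure $\hat T$-colouring that gives each vertex of $V$ its type and each hub its own name.

*Step 1: every $\hat T$-colouring $f$ satisfies $\Pr_{X\sim\mu^1}[f(X)\ne\theta(X)]=O(\xi)$, where $\xi=\|\mu/f-\mu/\theta\|$.*

We may assume $\xi\le\eta$. Then $\|\mu_{\rm loop}/f-\mu_{\rm loop}/\theta\|\le9\eta$.

If these two loop quotients were equal, the vanishing off-diagonal entries would force $f$ to be pure on the hubs. Since the weights have distinct subset sums, $f$ would then equal $\theta$ on the hubs. By compactness, we can fix $\eta$ so small that the bound $9\eta$ forces every hub to receive its own colour with probability at least $1/2$.

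Call a colour pair *forbidden* if it has mass zero in $\mu/\theta$. Forbidden pairs have total mass at most $\xi$ in $\mu/f$.

Every colour other than a type $\tau$ forms a forbidden pair with at least one of the two hubs of $\tau$. The spokes therefore give $\Pr[X\in V,\ f(X)\ne\theta(X)]=O(\xi)$. Two distinct hub colours also form a forbidden pair. So the loops show that a hub receives another hub's colour with probability $O(\xi)$.

Finally, $|\Pr[f(X)\in T]-\Pr[X\in V]|\le\xi$. With the estimate on $V$, this gives $\Pr[X\in\mathcal H,\ f(X)\in T]=O(\xi)$, and Step 1 follows.

*Step 2: every quotient of $\mu$ or $S$ with at most $k$ colours, balanced or not, is within $2\varepsilon$ of a quotient of the other.*

By adding unused colours and merging them afterwards, we may assume that there are exactly $k$ colours. Every colouring of the null set $V\sqcup\mathcal H$ extends to a balanced colouring of $[0,1]$. This proves the claim for quotients of $\mu$, with error $\varepsilon$ and with a balanced colouring of $S$.

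Apply this to a constant pure colouring. We obtain $u:[n]\to[0,1]$ with average $1/k$ and
$$\sum_{x,y}S(x,y)u(x)u(y)\ge1-\varepsilon/2.$$
For any $k$-colouring $f$ of $S$, each $uf_a$ has average at most $1/k$. Hence $uf+(1-u)p$ is balanced for a suitable constant probability vector $p$. Its quotient is within $\varepsilon$ of $S/f$ and within $\varepsilon$ of a quotient of $\mu$.

*Step 3: types in $S$.*

Choose a $\hat T$-colouring $f_0$ of $S$ with $\|S/f_0-\mu/\theta\|\le2\varepsilon$. Let $f$ be any colouring with the same property. Their product has $|\hat T|^2\le k$ colours, so Step 2 matches it with a colouring of $\mu$. By Step 1, both components of that colouring agree with $\theta$ with probability $1-O(\varepsilon)$. Thus
$$\Pr_{X\sim S^1}[f(X)=f_0(X)]=1-O(\varepsilon).$$

Let $\theta'(x)$ be a most likely colour of $f_0$ at $x$. Two independent draws agree with probability at most the largest colour probability. So $f_0$, and hence every such $f$, agrees with $\theta'$ with probability $1-O(\varepsilon)$. In particular, $\|S/\theta'-\mu/\theta\|=O(\varepsilon)$.

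*Step 4: the finite network.*

Put $V'_\tau=\theta'^{-1}(\tau)$. For each edge $\tau\tau'$, take $S$ conditioned on $V'_\tau\times V'_{\tau'}$ as a provisional link. For small $\varepsilon$, these conditioning events have probability bounded below in terms of $\Gamma$.

A colouring of $\mathbf N$ of cost at most $k-|\mathcal H|$ gives a colouring of $\mu$ that refines $\theta$. Step 2 matches it with a colouring of $S$. By Step 3, a change of probability $O(\varepsilon)$ makes the latter refine $\theta'$. After conditioning, the two colourings are $O(\varepsilon)$-alike. The converse direction is the same, with Step 1 in place of Step 3.

It remains to make the marginals of the provisional links consistent. Colour $V'_\tau$ by the indicator of an arbitrary subset, and give every other type one colour. All links at $\tau$ in $\mathbf N$ have the same marginal. So the provisional links at $\tau$ give this subset the same mass up to $O(\varepsilon)$, and their marginals are within $O(\varepsilon)$ in norm.

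Choose one of these marginals as $\pi'_\tau$. Using maximal couplings, change each link by $O(\varepsilon)$ so that it has the chosen marginals. ∎

### Probes

Let $(X_1,\dots,X_q)$ be a random tuple with $X_i\sim\pi_{\tau_i}$, where types may repeat. To *add a probe* for this tuple, we add:

* a *centre* type, whose space is the space of tuples with the given law;
* $q$ *relay* types, the $i$-th being a copy of $V_{\tau_i}$.

Link the centre to the $i$-th relay by the $i$-th projection. Link that relay to $\tau_i$ by the identity.

A pure colouring $c$ of the original types extends to the probe. Relays copy the original colours, and the centre receives $(c(X_1),\dots,c(X_q))$. Unless specified otherwise, the palette of the centre is the full product of the $q$ palettes.

In any network with the same type graph, the probe defines a random tuple $(X'_1,\dots,X'_q)$. To obtain it, sample a centre vertex and follow the $q$ paths independently, using the conditional distributions of the links. Each $X'_i$ has the distribution of its type. In the original network, this recovers $(X_1,\dots,X_q)$.

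**Lemma 8.** If $f$ is $\varepsilon$-alike to $c$ on the links of the probe, then the laws of $(f(X'_i))_i$ and $(c(X_i))_i$ are within $(4q+1)\varepsilon$.

*Proof.* Draw colours at all $2q+1$ sampled vertices. Except with probability $2q\varepsilon$, every link shows a colour pair that occurs for $c$. In that case $(f(X'_i))_i$ equals the colour of the centre. The law of that colour is within $\varepsilon$ of the law of $(c(X_i))_i$. ∎

## 6. Proof of Theorem 2

Fix a large integer $t$ and put $s=\binom t2$. We index coordinates by the two-element sets $p\subseteq[t]$. Let $b\ge4t$ be even. **All implied constants in this section depend only on $t$.**

### 6.1 Names

**Lemma 9.** For every integer $\ell\ge10t$ there is a set $P_\ell$ of probability distributions on $[b]^2$ with uniform marginals and pairwise distances at least $2^{-\ell}$, such that $|P_\ell|$ is a power of two and
$$\log|P_\ell|\ge(1-1/t)\,\ell b^2.$$

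*Proof.* Put $R=2^\ell$. Among the $b\times b$ matrices with entries in $\{0,\dots,R-1\}$, at least $R^{b^2}(bR)^{-2b}$ share the same row and column sums. A ball of radius $b^2$ about an integer matrix contains at most $2^{b^2}\binom{2b^2}{b^2}\le8^{b^2}$ integer matrices.

We can therefore greedily choose $2^{\ell b^2-2b\ell-5b^2}$ matrices with the same sums and pairwise distances greater than $b^2$. This exponent is at least $(1-1/t)\ell b^2$. Fix one chosen matrix $X_0$, and replace each chosen $X$ by $b^{-2}(\mathbf 1+(X-X_0)/R)$, where $\mathbf 1$ is the all-ones matrix. ∎

Put $J_\ell=P_\ell^s$. Since $|J_\ell|\ge2^\ell$, there is $\ell_0=\ell_0(t)\ge10t$ such that Proposition 6, with $\zeta=1/t$, applies to $J_\ell$ for every $\ell\ge\ell_0$. It provides a set $\Omega_\ell$, four permutations of it, and maps $w_j$ for $j\in J_\ell$.

Let $J=\bigsqcup_{\ell\ge\ell_0}J_\ell$. Its elements are the *names*. A name $j\in J_\ell$ has *scale* $\ell(j)=\ell$ and *pieces* $j_p\in P_\ell$.

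### 6.2 The network

We define a network $\mathbf N$ and a pure colouring $c_j$ for each name $j$. The palettes do not depend on $j$. The network consists of a *core* and two *wings*.

**The core** begins with the following types, each carrying its uniform (product) measure.

| Type | Space | Colouring $c_j$ |
|---|---|---|
| $U$ | $\mathbb F_2^J$ | $x\mapsto x_j$ |
| $W$ | $\prod_{\ell\ge\ell_0}\Omega_\ell$ | $\omega\mapsto w_j(\omega_{\ell(j)})$ |
| $Y$ | $[0,1]$ | $y\mapsto\mathbf 1[y\le2^{-\ell(j)}]$ |
| $E_p$, for each $p$ | $\{0,1\}^{\bigsqcup_\ell P_\ell}$ | $e\mapsto e(j_p)$ |

On $E_p$, the colourings $c_j$ and $c_{j'}$ coincide if $j_p=j'_p$. Otherwise they agree with probability $1/2$.

Add probes for the following tuples. Their types also belong to the core.

1. The triple $(x,y,x+y)$, where $x,y\in U$ are independent.
2. The triple $(x,y,z)\in U^3$ in which the $(x_j,y_j,z_j)$ are independent and uniform on the six nonconstant binary triples.
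3. For each of the types $W,Y,E_p$, and each bit of its colour, the triple $(v,x,x+\bar v)$. Here $v$ is a random vertex of that type, $x\in U$ is independent of $v$, and $\bar v_j$ is the chosen bit of $c_j(v)$.
4. The four pairs $(\omega,g_a\omega)\in W^2$, where $g_a$ acts on every factor $\Omega_\ell$.

**A wing** has types $A_0,A_1,\dots,A_t$. Each is a copy of $[b]^J$ with the uniform product measure, coloured by $c_j(u)=u_j$. It has the following links and probes.

* Link $A_0$ to each of $A_1,\dots,A_t$ by the identity.
* Link $A_0$ to $U$ by $u\mapsto u\bmod2$.
* For $p=\{a,a'\}$ with $a<a'$, link $A_a$ to $A_{a'}$ by drawing $(u_j,u'_j)$ from the distribution $j_p$, independently for all $j\in J$. This is a valid coupling because every piece has uniform marginals.
* For each of the $r$ permutations $\sigma$ from (E2), add a probe for $(u,\sigma u)\in A_0^2$, with $\sigma$ acting coordinatewise. Its centre has the $b$-element palette $\{(a,\sigma a):a\in[b]\}$.

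On the link indexed by $p$, the colour pair of $c_j$ has law exactly $j_p$.

For $B\subseteq[t]$, the *$B$-part* of a wing consists of $A_0$, the $3r$ probe types, and the types $A_a$ with $a\in B$. Colouring it by $c_j$ costs $(|B|+3r+1)b$.

Attach two such wings to the core, called *left* and *right*. The resulting type graph $\Gamma$ and the palettes of the core depend only on $t$.

### 6.3 Decoding a colouring

The type $U$ is a long code [BGS]. Probes 1 and 3 are the linearity test and self-correction of Blum, Luby and Rubinfeld [BLR]. Probe 2 is the not-all-equal test; see [OD, Section 7.1]. We include the short analysis.

Below, "w.h.p." means "with probability $1-O(\varepsilon)$".

**Lemma 10.** There is $\varepsilon_1=\varepsilon_1(t)>0$ with the following property. Let $j\in J_\ell$, $\varepsilon\le\varepsilon_12^{-\ell}$ and $B\subseteq[t]$. Let $f$ colour the core and the $B$-part of one wing of $\mathbf N$, and suppose that $f$ is $\varepsilon$-alike to $c_j$ on all links among these types. Then there is $i\in J_\ell$ such that:

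* $f$ agrees with $c_i$ w.h.p. on $W$ and on each $E_p$;
* $i_p=j_p$ for all $p\subseteq B$.

*Proof.* By Lemma 8, any relation that $c_j$ always satisfies on a probe's tuple is satisfied by $f$ w.h.p.

**The core.** On $U$, put $\phi(x)=\mathbb E(-1)^{f(x)}$. Its Fourier–Walsh coefficients are indexed by finite sets $I\subseteq J$. Probe 1 gives
$$\sum_I\hat\phi(I)^3=\mathbb E\,\phi(x)\phi(y)\phi(x+y)\ge1-O(\varepsilon).$$
Since $\sum_I\hat\phi(I)^2\le1$, some $I$ has $\hat\phi(I)\ge1-O(\varepsilon)$. Thus $f(x)=\sum_{i\in I}x_i$ w.h.p.

On the triple of probe 2, this parity function is nonconstant with probability $\frac34(1-(-1/3)^{|I|})$. This is at most $7/9$ unless $|I|=1$. So $I=\{i\}$ for some name $i$, and $f(x)=x_i$ w.h.p.

In each probe of kind 3, the chosen bit of $f(v)$ is w.h.p. equal to
$$f(x)+f(x+\bar v)=x_i+(x+\bar v)_i=\bar v_i.$$
Hence $f=c_i$ w.h.p. on $W$, on $Y$ and on each $E_p$. Comparing colour frequencies on $Y$ gives $|2^{-\ell(i)}-2^{-\ell}|=O(\varepsilon)$. For small $\varepsilon_1$, this forces $\ell(i)=\ell$.

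**The wing.** Let $Q$ be the law of $(f(u),u_i)$ for a random $u\in A_0$. The probes of the wing give $f(\sigma u)=\sigma f(u)$ w.h.p. Since $\sigma u$ has the same law as $u$, the diagonal action of each $\sigma$ changes $Q$ by $O(\varepsilon)$. By (E2) and (2), the off-diagonal part of $Q$ is within $O(\varepsilon)$ of the uniform measure on off-diagonal pairs with the same total mass.

At least half of the off-diagonal pairs have entries of different parity. On the other hand, the link between $A_0$ and $U$ gives, w.h.p.,
$$f(u)\bmod2=f(u\bmod2)=u_i\bmod2.$$
Thus the off-diagonal mass of $Q$ is $O(\varepsilon)$, and $f=c_i$ w.h.p. on $A_0$. The identity links give the same conclusion on $A_a$ for $a\in B$.

For $p\subseteq B$, the law of the colour pair of $f$ on link $p$ is now within $O(\varepsilon)$ of both $i_p$ and $j_p$. Distinct pieces of scale $\ell$ are at least $2^{-\ell}$ apart, so $i_p=j_p$. ∎

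### 6.4 Close networks are large

**Proposition 11.** There are $C_1$ and $\varepsilon_2>0$, depending only on $t$, with the following property. Let $\ell\ge\ell_0$ and $\varepsilon\le\varepsilon_22^{-\ell}$. If a $\Gamma$-network $\mathbf N'$ with at most $n$ vertices is $\big((t+6r+4)b+C_1,\ \varepsilon\big)$-close to $\mathbf N$, then
$$\log n\ge|J_\ell|^{1-1/t}.$$

*Proof.* Whenever we colour only part of a network, every other type receives one colour.

For each $j\in J_\ell$, closeness gives a colouring $L_j$ of the core and left wing of $\mathbf N'$ that is $\varepsilon$-alike to $c_j$ there. Similarly, it gives a colouring $R_j$ of the core and right wing. Fix these colourings once and for all.

For $j,j'\in J_\ell$ and a pair $p$, define a colouring $F(j,j',p)$ of $\mathbf N'$ as follows:

* on the core, use the product of $L_j$ and $R_{j'}$;
* on the whole left wing, use $L_j$;
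* on the $p$-part of the right wing, use $R_{j'}$.

Its cost is $(t+3r+1)b+(3r+3)b+O(1)$. We choose $C_1$ to cover the last term. Then $F(j,j',p)$ is $\varepsilon$-alike to a colouring $f$ of $\mathbf N$.

The first component of $f$ on the core, together with its left wing, is $2\varepsilon$-alike to $c_j$. Lemma 10 with $B=[t]$ decodes it to the name $j$ itself. The second component, together with the $p$-part of the right wing, is $2\varepsilon$-alike to $c_{j'}$. Lemma 10 with $B=p$ decodes it to some $i\in J_\ell$ with $i_p=j'_p$. Returning to $\mathbf N'$, we have proved:

> $(*)$ For all $j,j'\in J_\ell$ and every $p$, there is $i\in J_\ell$ with $i_p=j'_p$ such that, on $W$ and on every $E_{p'}$, the law of $(L_j,R_{j'})$ in $\mathbf N'$ is within $O(\varepsilon)$ of the law of $(c_j,c_i)$ in $\mathbf N$.

Now let $j,j'$ be neighbours, and choose $p_0$ so that they agree outside $p_0$.

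First apply $(*)$ with any $p\ne p_0$. The resulting name has $i_p=j'_p=j_p$, so $c_i=c_j$ on $E_p$. Therefore
$$L_j=R_{j'}\quad\text{w.h.p. on }E_p,\qquad\text{for every }p\ne p_0.\tag{4}$$

Next apply $(*)$ with $p_0$, and let $i$ be the resulting name. It satisfies $i_{p_0}=j'_{p_0}$. For $p\ne p_0$, statement (4) shows that $c_j$ and $c_i$ agree on $E_p$ with probability greater than $1/2$. Hence $i_p=j_p=j'_p$, and so $i=j'$.

Let $v$ be a random vertex of type $W$ in $\mathbf N'$, and let $\omega$ be uniform in $\Omega_\ell$. We have shown that, for all neighbours $j,j'$,
$$\big\|\operatorname{law}(L_j(v),R_{j'}(v))-\operatorname{law}(w_j(\omega),w_{j'}(\omega))\big\|=O(\varepsilon).\tag{5}$$

Let $y_j(v)$ be a most likely colour of $L_j$ at $v$. By (5) with $j'=j$, the conditionally independent colours $L_j(v)$ and $R_j(v)$ agree w.h.p. So both equal $y_j(v)$ w.h.p. Thus (5) gives hypothesis (i) of Proposition 6, with error $O(\varepsilon)$.

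The probes of kind 4 define couplings $(v,v_a)$ in $\mathbf N'$, and these couplings do not depend on $j$. Lemma 8, applied to $L_j$, gives hypothesis (ii) with error $O(\varepsilon)$.

For small $\varepsilon_2$, both errors are at most $\gamma$. Proposition 6 completes the proof. ∎

### 6.5 Choice of parameters

Given $\delta>0$, choose $t$ so large that
$$\frac12\Big(1-\frac1t\Big)^3\Big(\frac t{t+6r+5}\Big)^2\ge\frac1{2+\delta}.$$
Let $C$ be the constant of Lemma 7 for $\Gamma$. Given $k$, let $b$ be the largest even integer with $(t+6r+4)b+C_1+C\le k$. For $k\ge k_0(t)$, we have $b\ge4t$ and $b\ge k/(t+6r+5)$.

Let $\mu$ be the s-graphon that Lemma 7 associates with $\mathbf N$, and put $c_0=\min(1,\varepsilon_2)/C$.

Suppose that $\ell\ge\ell_0$ and that a table $S$ of order $n$ satisfies $d_k(S,\mu)<c_02^{-\ell}$. Lemma 7, Proposition 11 and Lemma 9 give
$$\log\log n\ge\Big(1-\frac1t\Big)^2\binom t2b^2\ell\ge\frac{k^2\ell}{2+\delta}.\tag{6}$$

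Given $n\ge2$, take the least $\ell\ge\ell_0$ with $2^\ell>(\log n)^{(2+\delta)/k^2}$. Then (6) fails. Hence every table $S$ of order $n$ satisfies
$$d_k(S,\mu)\ge c_02^{-\ell}\ge c_02^{-\ell_0}(\log n)^{-(2+\delta)/k^2}.$$
The constant $c=c_02^{-\ell_0}$ depends only on $\delta$. This proves Theorem 2. ∎

## 7. Proof of Corollary 3

Theorem 1(b) gives
$$\log N(k,\varepsilon)\le1+(C/\varepsilon)^{(k^2+k)/2}.$$
For the lower bound, take a graph within $\varepsilon$ of the s-graphon in Theorem 2. Any $\varepsilon$-approximation of this graph is within $2\varepsilon$ of the s-graphon. So for $k\ge k_0(\delta)$,
$$\log N(k,\varepsilon)\ge\big(c/(2\varepsilon)\big)^{k^2/(2+\delta)}.$$
Neither $C$ nor $c$ depends on $k$, and $\delta$ is arbitrary. This proves the first formula.

For the second, put $L=\log\log n$. The graph in Theorem 1(b) satisfies
$$2^{-k}d_k(G_n,\mu)\le2C\cdot2^{-(k+1)-2L/(k+1)^2}\le2C\cdot2^{-3(L/2)^{1/3}},$$
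by the arithmetic–geometric mean inequality. Sum this over $k\le L$. The remaining terms contribute $O(2^{-L})$, which gives the upper bound.

For the lower bound, apply Theorem 2 with $k=\lceil(4L)^{1/3}\rceil$. Every graph $G$ on $n$ vertices then satisfies
$$d_{\rm sh}(G,\mu)\ge c\,2^{-k-(2+\delta)L/k^2}\ge\frac c2\,2^{-(3+\delta/2)(L/2)^{1/3}}.$$
Since $\delta$ is arbitrary, the second formula follows. ∎
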